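\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\PT}{\mathbf{P}}
\newcommand{\PL}{{\oplus}\mathbf{L}}
\newcommand{\spn}{\operatorname{span}}

\title{Negation Equivalence of Decision Diagrams\\ and Shift Equivalence in Parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Boolean functions are negation equivalent if one is obtained from the other by negating some of its inputs. Borchert, Hemaspaandra and Rothe placed this problem, for ordered binary decision diagrams, in their subclass $\mathbf{EP}$ of $\NP$, and left its complexity open. In this paper we show that it is in $\PT$, and indeed in $\NC^3$, even when the two diagrams use different variable orders. The proof describes the Fourier transform of a diagram by polynomially many linear relations, whose signs determine all valid negations. We also obtain canonical forms in $\NC^3$ and hardness for $\PL$. We then turn to the analogous problem for polynomials, known as shift equivalence testing. We solve it in randomised polynomial time over every finite field, which covers negation equivalence of free decision diagrams and d-DNNF circuits. Finally, in characteristic zero or larger than the degree, we give a randomised algorithm of polynomial size and polylogarithmic depth, parallelising a theorem of Dvir, Oliveira and Shpilka.
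\end{abstract}

\section{Introduction}

A function is often of interest only up to a change of coordinates, and the simplest change of coordinates is a translation. Given two functions $f$ and $g$ on a vector space, we are then led to the set of \emph{shifts}
\[ \Sh(f,g)=\{\,s \mid g(x)=f(x+s)\text{ for all }x\,\}. \]
For Boolean functions, a shift specifies which inputs to negate, and $f$ and $g$ are called \emph{negation equivalent} if one exists. Finding it is one of the tasks of Boolean matching in logic synthesis \cite{BM97}. Its difficulty depends on how the functions are presented. It is $\mathbf{coNP}$-hard for formulas \cite{BRS98}, and with black-box access it includes Simon's problem \cite{Sim97}, which needs exponentially many classical queries.

A standard presentation of Boolean functions is by ordered binary decision diagrams, or OBDDs \cite{Bry86}. Fortune, Hopcroft and Schmidt \cite{FHS78} showed that equality of two such diagrams is decidable in polynomial time, even if their variable orders differ. Negation equivalence is therefore in $\NP$. Borchert, Hemaspaandra and Rothe \cite{BHR00} observed that the number of shifts is zero or a power of two. They introduced the class $\mathbf{EP}$ of problems with this pattern of witnesses, with OBDD negation equivalence as a motivating example, as evidence that the problem is not $\NP$-complete. Whether it belongs to $\PT$ was left undecided and has, to our knowledge, remained so.

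The same question has been studied for polynomials under the name of \emph{shift equivalence testing}. Grigoriev \cite{Gri97} gave algorithms for densely represented polynomials. Dvir, Oliveira and Shpilka \cite{DOS14} gave a randomised algorithm that uses black-box access to $n$-variate polynomials of degree $d$ and runs in time polynomial in $n$ and $d$. Their algorithm treats the homogeneous components one after another, and it is designed for characteristic zero or larger than $d$. It does not apply to the Boolean problem, which is a shift problem in characteristic two (Example~\ref{ex:char2}).

In this paper we answer the question about OBDDs and remove each of these two restrictions on shift equivalence testing.
\begin{itemize}
\item For two OBDDs with arbitrary variable orders, $\Sh(f,g)$ can be computed in $\NC^3$ (Theorem~\ref{thm:obdd}). Canonical forms can be computed within the same bound (Corollary~\ref{cor:canon}), and the decision problem is $\PL$-hard (Proposition~\ref{prop:hard}).
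\item Over every finite field, shift equivalence testing is in randomised polynomial time (Theorem~\ref{thm:finite}). Hence so is negation equivalence of free decision diagrams and d-DNNF circuits (Corollary~\ref{cor:dnnf}).
\item In characteristic zero or larger than $d$, shift equivalence testing has randomised arithmetic networks of polynomial size and depth $O(\log d\cdot\log^2(nd))$ (Theorem~\ref{thm:parallel}).
\end{itemize}

Several of our tools come from identity testing for branching programs. The rank bound for a program goes back to Nisan \cite{Nis91}, the propagation of bases to Raz and Shpilka \cite{RS05}, and the merging of neighbouring segments to Forbes and Shpilka \cite{FS13}. Gurjar, Korwar, Saxena and Thierauf \cite{GKST17} compare programs in different orders by testing the linear relations of one on the other. What we add is that, after a Fourier transform, a shift changes only the signs in these relations, and the signs form a complete linear system for the shift. The algorithm for finite fields follows the degree-by-degree scheme of \cite{DOS14}, with derivatives replaced by a chain of subgroups in the style of Luks \cite{Luk92}. The parallel algorithm replaces that scheme by a halving argument.

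\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation and recalls the results that we use. Section~\ref{sec:skeleton} introduces the skeleton of an ordered program and characterises shifts in terms of it. Section~\ref{sec:obdd} derives the results on OBDDs. Section~\ref{sec:poly} treats polynomials, first over finite fields and then in parallel. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functions on the cube}
We write $[n]=\{1,\dots,n\}$ and identify $\{0,1\}$ with $\F_2$. An assignment $\alpha\in\F_2^I$ to a set $I\subseteq[n]$ is also regarded as a vector of $\F_2^n$ that is zero outside $I$. For $\Phi\colon\F_2^n\to\Q$, the \emph{restriction} $\Phi_\alpha\colon\F_2^{[n]\setminus I}\to\Q$ is obtained by fixing the variables in $I$ to $\alpha$. If $I=[n]$, then $\Phi_\alpha$ is the number $\Phi(\alpha)$.

Let $\chi_s(y)=(-1)^{s\cdot y}$. We view a Boolean function $f$ as taking the rational values $0$ and $1$. Its \emph{Fourier transform} is $\hat f(y)=\sum_x\chi_y(x)f(x)$. This transform is injective, and a change of the summation variable gives
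\begin{equation}\label{eq:fourier}
s\in\Sh(f,g)\iff \hat g=\chi_s\hat f .
\end{equation}

\subsection{Decision diagrams and ordered programs}
A \emph{binary decision diagram} is a rooted acyclic digraph whose sinks are labelled $0$ or $1$. Every other node is labelled by a variable and has a $0$-successor and a $1$-successor. The value at $x$ is the label of the sink reached from the root by following $x$. The diagram is \emph{free} if no path reads a variable twice. It is an \emph{OBDD} if the variables along every path appear in strictly increasing position in a linear order, which is given with the diagram.

An \emph{ordered program of width $w$} consists of a permutation $\pi$ of $[n]$, vectors $u,v\in\mathbb Z^w$, and integer $w\times w$ matrices $A_i(b)$ for $i\in[n]$ and $b\in\F_2$. It computes the function
\[ \Phi(y)=u^{\top}A_{\pi(1)}(y_{\pi(1)})\cdots A_{\pi(n)}(y_{\pi(n)})\,v . \]

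\begin{lem}\label{lem:program}
From an OBDD with $w$ nodes for $f$, one can compute in logarithmic space an ordered program of width $w$ for $\hat f$, with the same order.
\end{lem}
\begin{proof}
Let $M_i(b)$ be the transition matrix of the map that sends each node labelled $x_i$ to its $b$-successor and fixes all other nodes. Let $u$ be the indicator of the root and $v$ that of the sinks labelled $1$. These data form an ordered program for $f$. By distributivity, replacing $M_i(b)$ by $M_i(0)+(-1)^bM_i(1)$ yields a program for $\hat f$.
\end{proof}

\subsection{Polynomials}
For polynomials $f,g\in\F[x_1,\dots,x_n]$ we let $\Sh(f,g)$ be the set of $a\in\F^n$ for which $g(x)=f(x+a)$ is a formal identity. We also use polynomials $P(x,\eta)$ with additional parameter variables $\eta$. The notation $\deg P$ always means the degree in $x$, with $\deg0=-\infty$. We write $[P]_m$ for the part of degree $m$ in $x$, and $[P]_{>m}$ for the sum of the higher parts. If $\deg P\le d$, these can be evaluated at a point by interpolating $\tau\mapsto P(\tau x,\eta)$ from $d+1$ values. Translation of $x$ preserves the degree. If $\deg P\le m$, it also preserves $[P]_m$.

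\begin{lem}[sampling]\label{lem:sample}
Let $P_1,\dots,P_r$ be polynomials of total degree at most $d$ over a field $\K$, and let $\Omega\subseteq\K$ be finite. Choose $r$ points with independent uniform coordinates in $\Omega$. With probability at least $1-rd/|\Omega|$, every linear combination of the $P_i$ that vanishes at these points is the zero polynomial.
\end{lem}
\begin{proof}
Let $W_j$ be the space of polynomials in $\spn\{P_1,\dots,P_r\}$ that vanish at the first $j$ points. If $W_j\ne0$, fix a non-zero element of it. By the Schwartz--Zippel lemma \cite{Sch80,Zip79}, it vanishes at the next point with probability at most $d/|\Omega|$. Otherwise $\dim W_{j+1}<\dim W_j$. Since $\dim W_0\le r$, a union bound gives the claim.
\end{proof}

\subsection{Parallel linear algebra}
The class $\NC^i$ consists of the problems solved by logspace-uniform Boolean circuits of polynomial size, bounded fan-in and depth $O(\log^iN)$ on inputs of length $N$. We use the same name for function problems. For matrices over $\Q$ with integer entries, and for matrices over $\F_2$, the following are computable in $\NC^2$ \cite{Ber84,BGH82,Coo85,Mul87}: iterated products, ranks, a basis of the kernel, and a solution of a linear system if there is one. Comparing the ranks of all prefixes of a list also gives its \emph{greedy basis}, which consists of the members that are not in the span of their predecessors.

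Over an arbitrary field we use \emph{arithmetic networks}, whose gates perform field operations, zero tests, Boolean operations and selections. The same algorithms solve the above tasks for $N\times N$ matrices in polynomial size and depth $O(\log^2N)$. A black-box evaluation counts as one gate. An affine space is always represented by a point and a basis of its direction.

\section{The Skeleton of an Ordered Program}\label{sec:skeleton}

A function computed by an ordered program has exponentially many values, but its restrictions to an interval span a small space. We use this to describe the function by a short list of linear relations. We begin with two standard facts.

\begin{lem}\label{lem:rank}
Let $\Phi$ be computed by an ordered program of width $w$, and let $I$ be an interval of its order. Then $\spn\{\Phi_\alpha\mid\alpha\in\F_2^I\}$ has dimension at most $w^2$.
\end{lem}
\begin{proof}
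The function $\Phi_\alpha$ depends linearly on the ordered product of the matrices $A_i(\alpha_i)$ for $i\in I$, which is a $w\times w$ matrix.
\end{proof}

In the next lemma, $I$ need not be an interval. This is what allows us to handle two different orders.

\begin{lem}\label{lem:gram}
Given an ordered program for $\Phi$, a set $I\subseteq[n]$ and assignments $\alpha_1,\dots,\alpha_r\in\F_2^I$, one can compute in $\NC^2$ an integer matrix whose columns satisfy exactly the same linear relations as $\Phi_{\alpha_1},\dots,\Phi_{\alpha_r}$.
\end{lem}
\begin{proof}
Take the Gram matrix $\Gamma_{jk}=\sum_\gamma\Phi_{\alpha_j}(\gamma)\Phi_{\alpha_k}(\gamma)$. If $\sum_kc_k\Phi_{\alpha_k}=0$, then $\Gamma c=0$. Conversely, if $\Gamma c=0$, then the sum of the squared values of $\sum_kc_k\Phi_{\alpha_k}$ equals $c^{\top}\Gamma c=0$. To compute the entries, observe that
\[ \Gamma_{jk}=(u\otimes u)^{\top}N_{\pi(1)}\cdots N_{\pi(n)}(v\otimes v), \]
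where $N_i=A_i(\alpha_j(i))\otimes A_i(\alpha_k(i))$ for $i\in I$, and $N_i=\sum_{b}A_i(b)\otimes A_i(b)$ for $i\notin I$.
\end{proof}

The \emph{halving tree} has root $[n]$. Each of its intervals with at least two elements has two children, which are its left and right halves. The tree has $2n-1$ nodes and height $\lceil\log_2n\rceil$.

\begin{defi}[skeleton]
The \emph{skeleton} of $\Phi\colon\F_2^n\to\Q$ consists of sets $B_I\subseteq C_I\subseteq\F_2^I$ and coefficients $c_I(\alpha,\beta)\in\Q$ for the nodes $I$ of the halving tree. They are defined from the leaves upwards.
\begin{enumerate}
\item If $I$ is a leaf, then $C_I=\F_2^I$. If $I$ has children $J$ and $J'$, then $C_I=B_J\times B_{J'}$.
\item The set $B_I$ indexes the greedy basis of the list $(\Phi_\alpha)_{\alpha\in C_I}$, taken in lexicographic order.
\item For $\alpha\in C_I$, the coefficients are those of the expansion $\Phi_\alpha=\sum_{\beta\in B_I}c_I(\alpha,\beta)\Phi_\beta$.
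\end{enumerate}
A function $\Theta\colon\F_2^n\to\Q$ \emph{obeys} the skeleton if
\[ \Theta_\alpha=\sum_{\beta\in B_I}c_I(\alpha,\beta)\,\Theta_\beta\qquad\text{for all nodes $I$ and all }\alpha\in C_I . \]
\end{defi}

The functions that obey a given skeleton form a vector space, and $\Phi$ obeys its own skeleton. Although the relations mention only a few assignments, they control all of them.

\begin{lem}\label{lem:span}
If $\Theta$ obeys the skeleton of $\Phi$, then $\Theta_\alpha\in\spn\{\Theta_\beta\mid\beta\in B_I\}$ for every node $I$ and every $\alpha\in\F_2^I$.
\end{lem}
\begin{proof}
We use induction on the tree. For a leaf the claim is part of the hypothesis. Suppose that $I$ has children $J$ and $J'$, and write $\alpha=(\gamma,\gamma')$ accordingly. By induction,
\[ \Theta_\gamma=\sum_{\beta\in B_J}\lambda_\beta\Theta_\beta\qquad\text{and}\qquad\Theta_{\gamma'}=\sum_{\beta'\in B_{J'}}\mu_{\beta'}\Theta_{\beta'} \]
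for some rational coefficients. Fix the variables in $J'$ to $\gamma'$ in the first identity. Fix the variables in $J$ to each $\beta\in B_J$ in the second. Together these give
\[ \Theta_{(\gamma,\gamma')}=\sum_{\beta}\lambda_\beta\Theta_{(\beta,\gamma')}=\sum_{\beta,\beta'}\lambda_\beta\mu_{\beta'}\Theta_{(\beta,\beta')} . \]
Each $(\beta,\beta')$ lies in $C_I$, so each summand lies in the required span.
\end{proof}

Suppose that $\Phi\ne0$. Restrictions at the root are numbers, so $|B_{[n]}|\le1$. Lemma~\ref{lem:span}, applied to $\Phi$, shows that $B_{[n]}$ is non-empty. We call its unique element $y_0$ the \emph{anchor}. Note that $\Phi(y_0)\neq0$.

\begin{thm}\label{thm:signs}
Let $\Phi,\Psi\colon\F_2^n\to\Q$ with $\Phi\ne0$, and consider the skeleton and anchor of $\Phi$. The following are equivalent for every $s\in\F_2^n$:
\begin{enumerate}
\item $\Psi=\chi_s\Phi$.
\item $\Psi(y_0)=\chi_s(y_0)\Phi(y_0)$, and for all nodes $I$ and all $\alpha\in C_I$,
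\begin{equation}\label{eq:twisted}
\Psi_\alpha=\sum_{\beta\in B_I}\chi_s(\alpha+\beta)\,c_I(\alpha,\beta)\,\Psi_\beta .
\end{equation}
\end{enumerate}
If these hold, then the skeleton of $\Psi$ has the same sets $B_I$ and $C_I$ as that of $\Phi$. In particular, each family $(\Psi_\beta)_{\beta\in B_I}$ is linearly independent.
\end{thm}
\begin{proof}
Put $\Theta=\chi_s\Psi$. For $\alpha\in\F_2^I$ we have
\begin{equation}\label{eq:restrict}
\Theta_\alpha=\chi_s(\alpha)\,\chi'\,\Psi_\alpha ,
\end{equation}
where $\chi'$ is the character defined by $s$ on the variables outside $I$. The function $\chi'$ vanishes nowhere and does not depend on $\alpha$. Multiplying \eqref{eq:twisted} by $\chi_s(\alpha)\chi'$ therefore shows that (2) holds if and only if $\Theta$ obeys the skeleton and $\Theta(y_0)=\Phi(y_0)$. Statement (1) says that $\Theta=\Phi$.

$(1)\Rightarrow(2)$ The function $\Phi$ obeys its own skeleton.

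$(2)\Rightarrow(1)$ The difference $\Theta-\Phi$ obeys the skeleton and vanishes at $y_0$. By Lemma~\ref{lem:span} at the root, each of its values is a multiple of its value at $y_0$. Hence $\Theta=\Phi$.

For the last claim, \eqref{eq:restrict} with $\Theta=\Phi$ shows that a set of assignments to $I$ indexes independent restrictions of $\Phi$ exactly when it does so for $\Psi$. By induction on the tree, the greedy bases coincide.
\end{proof}

\section{Negation Equivalence of OBDDs}\label{sec:obdd}

\subsection{Computing all shifts}
Theorem~\ref{thm:signs} reduces the search for a shift to a comparison of signs.

\begin{thm}\label{thm:obdd}
Given OBDDs for $f,g\colon\F_2^n\to\{0,1\}$, with possibly different variable orders, one can decide in $\NC^3$ whether $\Sh(f,g)$ is empty, and compute this affine space if it is not. In particular, OBDD negation equivalence is in $\PT$.
\end{thm}
\begin{proof}
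Let $N\ge n$ be the input length. Rename the variables of both diagrams so that the order of the first is $1,\dots,n$. By Lemma~\ref{lem:program} we obtain ordered programs for $\Phi=\hat f$ and $\Psi=\hat g$, of width at most $N$. Lemma~\ref{lem:gram} with $I=\varnothing$ tests whether these functions are zero. If $\Phi=0$, then $\Sh(f,g)$ is $\F_2^n$ or empty according to whether $\Psi=0$. Assume now that $\Phi\ne0$.

\emph{Step 1: the skeleton.} We compute the skeleton of $\Phi$ one level of the halving tree at a time. Every node is an interval of the order of $\Phi$, so $|B_I|\le N^2$ and $|C_I|\le N^4$ by Lemma~\ref{lem:rank}. Given $C_I$, Lemma~\ref{lem:gram} and linear algebra yield $B_I$ and $c_I$ in depth $O(\log^2N)$. Only sets of assignments are passed from one level to the next. Every Gram matrix is computed from the original program, so all numbers have polynomially many bits. The step has polynomial size and depth $O(\log^3N)$.

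\emph{Step 2: the relations of $\Psi$.} For all nodes $I$ in parallel, apply Lemma~\ref{lem:gram} to the program for $\Psi$ and the set $C_I$. Check that $(\Psi_\beta)_{\beta\in B_I}$ is linearly independent and spans every $\Psi_\alpha$ with $\alpha\in C_I$. Compute the unique coefficients with
\[ \Psi_\alpha=\sum_{\beta\in B_I}c'_I(\alpha,\beta)\Psi_\beta . \]
Check that $|c'_I(\alpha,\beta)|=|c_I(\alpha,\beta)|$ for all $I,\alpha,\beta$, and that $|\Psi(y_0)|=|\Phi(y_0)|$. If any check fails, then $\Sh(f,g)$ is empty by \eqref{eq:fourier} and Theorem~\ref{thm:signs}.

\emph{Step 3: the signs.} Since the $\Psi_\beta$ are independent, condition (2) of Theorem~\ref{thm:signs} is now equivalent to
\begin{equation}\label{eq:system}
\begin{aligned}
(-1)^{s\cdot y_0}&=\Psi(y_0)/\Phi(y_0),\\
(-1)^{s\cdot(\alpha+\beta)}&=c'_I(\alpha,\beta)/c_I(\alpha,\beta)\qquad\text{whenever }c_I(\alpha,\beta)\ne0 .
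\end{aligned}
\end{equation}
Every right-hand side is $1$ or $-1$. Thus \eqref{eq:system} is a system of polynomially many linear equations over $\F_2$ in the unknown $s$. By \eqref{eq:fourier}, its solution set is $\Sh(f,g)$. Steps 2 and 3 have depth $O(\log^2N)$.
\end{proof}

\begin{exa}[a conjunction]
Let $f=x_1\wedge x_2$ and $g=x_1\wedge\neg x_2$. Then $\Phi(y)=(-1)^{y_1+y_2}$ and $\Psi(y)=(-1)^{y_1}$. At both leaves we have $B_I=\{0\}$ and $c_I(1,0)=-1$, and the anchor is $(0,0)$. For $\Psi$ the corresponding coefficients are $-1$ at the first leaf and $1$ at the second. The non-trivial equations of \eqref{eq:system} are $s_1=0$ and $s_2=1$.
\end{exa}

\subsection{Canonical forms}
To match a function against a large library, it is preferable to have a canonical representative of each class. Write $f^s(x)=f(x+s)$.

\begin{cor}\label{cor:canon}
There is an $\NC^3$ algorithm that computes, from an OBDD for $f$, a vector $s(f)\in\F_2^n$ with the following property. For all $f$ and $g$ given in the same variable order, $f$ and $g$ are negation equivalent if and only if $f^{s(f)}=g^{s(g)}$.
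\end{cor}
\begin{proof}
If $f=0$, output $0$. Otherwise compute the skeleton of $\hat f$ for the given order. Let $H$ be the matrix over $\F_2$ whose rows are $y_0$ and the vectors $\alpha+\beta$, one for each non-zero coefficient $c_I(\alpha,\beta)$, listed lexicographically by $(I,\alpha,\beta)$. Let $\sigma(f)$ be the bit vector that records which of $\hat f(y_0)$ and these coefficients are negative. Theorem~\ref{thm:signs} shows that all shifts of $f$ have the same matrix $H$, that
\[ \sigma(f^t)=\sigma(f)+Ht , \]
and that $f^t=f$ if and only if $Ht=0$.

Let $E$ index the greedy basis of the rows of $H$. These rows are independent, so we can compute $s(f)$ such that $\sigma(f^{s(f)})$ vanishes on $E$. Suppose that $g$ is negation equivalent to $f$. Then $g^{s(g)}$ is a shift of $f^{s(f)}$ by some $t$, and $Ht$ vanishes on $E$. The rows in $E$ span all rows, so $Ht=0$ and the two functions are equal. The converse is immediate.
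\end{proof}

\subsection{A lower bound}
The final linear system cannot be avoided. Recall that solvability of linear systems over $\F_2$ is complete for $\PL$ under logspace reductions \cite{BDHM92}.

\begin{prop}\label{prop:hard}
OBDD negation equivalence is $\PL$-hard under logspace reductions, even for diagrams with the same order.
\end{prop}
\begin{proof}
Consider equations $a_j\cdot s=b_j$ for $j\in[r]$. After disposing of trivial equations and repeating the others, we may assume that every $a_j$ is non-zero and that $r\ge3$. Let $e_1,\dots,e_r$ be the unit vectors of $\F_2^r$. Define
\[ f(e_j,x)=a_j\cdot x,\qquad g(e_j,x)=a_j\cdot x+b_j , \]
and let $f(z,x)=g(z,x)=0$ for all other $z\in\F_2^r$. Both functions have OBDDs that read $z$ before $x$ and are constructible in logarithmic space.

For either function, the restriction to $z$ is non-constant exactly when $z$ is a unit vector. Hence, if $(t,s)\in\Sh(f,g)$, adding $t$ permutes the unit vectors. If $t\ne0$, then $t=e_1+e_j$ for some $j\ne1$, and $e_k+t$ has weight three for $k\notin\{1,j\}$. This is impossible, so $t=0$. Finally, $(0,s)$ is a shift if and only if $s$ solves the system.
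\end{proof}

\section{Shift Equivalence of Polynomials}\label{sec:poly}

We now drop the assumption of a variable order. Throughout this section, $f$ and $g$ are polynomials in $n$ variables of degree at most $d$, where $d\ge1$, and they are given by black boxes. We write $\partial_v=\sum_iv_i\,\partial/\partial x_i$. In large characteristic, the translations that fix a polynomial are those along which its derivative vanishes. This fails in small characteristic, even for multilinear polynomials.

\begin{exa}[characteristic two]\label{ex:char2}
Over $\F_2$, let $f=x_1x_2+x_1x_3+x_2x_3+x_1$ and $v=(1,1,1)$. Then $f(x+v)=f(x)$, but $\partial_vf=1$.
\end{exa}

\subsection{Finite fields}
Over a finite field we use differences in place of derivatives. For $-1\le m\le d$ define
\begin{align*}
X_m&=\{a\in\F^n\mid\deg(f(x+a)-g(x))\le m\},\\
H_m&=\{b\in\F^n\mid\deg(f(x+b)-f(x))\le m\}.
\end{align*}
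Then $X_d=H_d=\F^n$ and $X_{-1}=\Sh(f,g)$. Write $\Delta_bf=f(x+b)-f(x)$.

\begin{lem}\label{lem:chain}
The set $H_m$ is an additive subgroup of $\F^n$, and $X_m$ is empty or a coset of it. For $m\ge0$, the map $\delta_m(b)=[\Delta_bf]_m$ is additive on $H_m$. For all $a\in X_m$ and $b\in H_m$,
\[ a+b\in X_{m-1}\iff[f(x+a)-g(x)]_m+\delta_m(b)=0 . \]
\end{lem}
\begin{proof}
For all $a$ and $b$ we have
\[ f(x+a+b)-g(x)=\bigl(f(x+a)-g(x)\bigr)+(\Delta_bf)(x+a). \]
Let $a\in X_m$. Since translation preserves degrees, $a+b\in X_m$ if and only if $b\in H_m$. In that case the degree-$m$ part of the last summand is $\delta_m(b)$. This proves the displayed equivalence. Taking $g=f$ shows that $H_m$ is a subgroup and that $\delta_m$ is additive. The statement about cosets follows.
\end{proof}

\begin{thm}\label{thm:finite}
Let $\F$ be a field of order $p^e$. Suppose that $f$ and $g$ can be evaluated over a finite extension $\K$ of $\F$ with $|\K|\ge10(ne+1)(d+1)^2$. There is a randomised algorithm with running time polynomial in $n$, $d$ and $\log|\K|$ that, with probability at least $9/10$, computes $\Sh(f,g)$ as an affine space over $\F_p$ or correctly reports that it is empty.
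\end{thm}
\begin{proof}
We compute $X_d,X_{d-1},\dots,X_{-1}$ in turn, and stop if one of them is empty. Suppose that we know $a\in X_m$ and an $\F_p$-basis $b_1,\dots,b_r$ of $H_m$, so $r\le ne$. By Lemma~\ref{lem:chain}, $X_{m-1}$ consists of the points $a+\sum_i\lambda_ib_i$ with $\lambda_i\in\F_p$ and
\[ [f(x+a)-g(x)]_m+\sum_{i=1}^r\lambda_i\,\delta_m(b_i)=0 . \]
The $r+1$ polynomials in this identity can be evaluated by interpolation. We evaluate them at $r+1$ random points of $\K^n$ and expand the resulting equations in an $\F_p$-basis of $\K$. This gives a linear system over $\F_p$. By Lemma~\ref{lem:sample}, it has the correct solution set except with probability $(ne+1)d/|\K|$. There are at most $d+1$ stages, so the total error is at most $1/10$.
\end{proof}

A Boolean circuit with $\wedge$-, $\vee$- and $\neg$-gates is \emph{decomposable} if the subcircuits feeding each $\wedge$-gate contain pairwise disjoint sets of variables. It is \emph{deterministic} if no two inputs of a $\vee$-gate are ever true together. Circuits with both properties include d-DNNF circuits and, after the usual translation, free decision diagrams \cite{DM02}. We apply Theorem~\ref{thm:finite} to the arithmetisation that Blum, Chandra and Wegman \cite{BCW80} used to test equality of free diagrams.

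\begin{cor}\label{cor:dnnf}
Given deterministic decomposable circuits for Boolean functions $f$ and $g$, the set $\Sh(f,g)$ can be computed in randomised polynomial time with bounded error.
\end{cor}
\begin{proof}
Replace $\wedge$ by multiplication, $\vee$ by addition and $\neg z$ by $1+z$, all over $\F_2$. Decomposability makes the resulting polynomials $\tilde f$ and $\tilde g$ multilinear. Determinism makes them agree with $f$ and $g$ on $\F_2^n$. For $s\in\F_2^n$, the polynomial $\tilde f(x+s)$ is again multilinear, and a multilinear polynomial is determined by its values on $\F_2^n$. Hence $\Sh(f,g)=\Sh(\tilde f,\tilde g)$. Apply Theorem~\ref{thm:finite} with $d=n$, using an extension field of polynomial size found by exhaustive search.
\end{proof}

\subsection{A parallel algorithm}
The algorithm above has $d+1$ consecutive stages. We now show that $O(\log d)$ stages suffice when the characteristic is zero or larger than $d$, which we assume for the rest of the section.

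An obvious attempt is to match the upper half of the homogeneous components first and the lower half afterwards. The second task then depends on the answer to the first. We remove this dependence by differentiating along the directions that the upper half leaves undetermined. This erases the upper half, and what it loses can be recovered by one linear system.

For a polynomial $F(x,\eta)$ of total degree at most $d$ and an integer $m$, define the subspace
\[ K(F,m)=\{v\in\F^n\mid\deg\partial_vF\le m\}. \]
We omit the parameters $\eta$ from the notation, as they are never shifted.

\begin{lem}\label{lem:taylor}
If $G(x)=F(x+a^*)$, then
\[ \{a\in\F^n\mid\deg(F(x+a)-G(x))\le m\}=a^*+K(F,m). \]
\end{lem}
\begin{proof}
Put $v=a-a^*$. The polynomial $F(x+a)-G(x)$ is a translate of
\begin{equation}\label{eq:taylor}
F(x+v)-F(x)=\partial_vF+\sum_{j=2}^{d}\frac{\partial_v^jF}{j!} .
\end{equation}
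If $\partial_vF=0$, the right-hand side is zero. Otherwise each term of the sum has smaller degree than $\partial_vF$. In both cases the degree is $\deg\partial_vF$.
\end{proof}

For a subspace $K$ with a chosen basis $b_1,\dots,b_r$, let
\[ \partial_KF=\sum_{j=1}^r\eta'_j\,\partial_{b_j}F , \]
where the $\eta'_j$ are new parameter variables. This polynomial again has total degree at most $d$. Its degree in $x$ is the maximum of $\deg\partial_vF$ over $v\in K$. Likewise, $u\in K(\partial_KF,m)$ if and only if $\deg\partial_u\partial_vF\le m$ for all $v\in K$.

\begin{lem}[halving]\label{lem:halving}
Let $G(x)=F(x+a^*)$ and $m\le m'$. Put
\[ K=K(F,m'),\qquad K_0=K\cap K(\partial_KF,m), \]
and let $a_0\in a^*+K_0$. Then $a^*+K(F,m)$ is the set of points $a_0+u$ such that $u\in K_0$ and
\begin{equation}\label{eq:merge}
\bigl[F(x+a_0)-G(x)+(\partial_uF)(x+a_0)\bigr]_{>m}=0 .
\end{equation}
\end{lem}
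\begin{proof}
If $u\in K(F,m)$, then $\partial_uF$ and all its derivatives have degree at most $m$. Hence $K(F,m)\subseteq K_0$, and so $a^*+K(F,m)\subseteq a_0+K_0$.

Now let $u\in K_0$. Taking $v=u$ in the description of $K(\partial_KF,m)$ gives $\deg\partial_u^2F\le m$. By \eqref{eq:taylor}, the polynomial $F(x+a_0+u)$ differs from $F(x+a_0)+(\partial_uF)(x+a_0)$ only in degrees at most $m$. Thus \eqref{eq:merge} says that $\deg(F(x+a_0+u)-G(x))\le m$. Lemma~\ref{lem:taylor} completes the proof.
\end{proof}

Condition \eqref{eq:merge} is a linear system in $u$. To apply the lemma repeatedly, we need to evaluate derivatives of logarithmic order, which is done by polarisation.

\begin{lem}\label{lem:polar}
The value $\partial_{v_1}\cdots\partial_{v_k}f(x)$ can be computed from $2^k(d+1)$ non-adaptive evaluations of $f$.
\end{lem}
\begin{proof}
Let $Q(\lambda_1,\dots,\lambda_k)$ be the coefficient of $\tau^k$ in $f(x+\tau\sum_i\lambda_iv_i)$. It is a homogeneous form of degree $k$, and its coefficient of $\lambda_1\cdots\lambda_k$ is the required value. The sum
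\[ \sum_{\lambda\in\{0,1\}^k}(-1)^{k-(\lambda_1+\dots+\lambda_k)}Q(\lambda) \]
cancels every monomial that omits a variable, so it equals this coefficient. Each value $Q(\lambda)$ is found by interpolation in $\tau$.
\end{proof}

\begin{thm}\label{thm:parallel}
Let $\F$ have characteristic zero or larger than $d$, and let $\Omega\subseteq\F$ be a finite set with $|\Omega|\ge40(n+1)d^2$. There is a uniform arithmetic network of size polynomial in $n$ and $d$ and depth $O(\log d\cdot\log^2(nd))$, up to the constant depth needed when $d=1$, with the following behaviour. Given black boxes for $f$ and $g$ and random elements of $\Omega$, with probability at least $9/10$ it computes the affine space $\Sh(f,g)$ or correctly reports that it is empty.
\end{thm}
\begin{proof}
We may take $d\ge2$ by increasing the degree bound in the depth estimate; for $d=1$ the problem is a comparison of linear parts and a single linear equation. First suppose that some $a^*\in\Sh(f,g)$ exists. Let $t$ be least with $2^t\ge d+1$.

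\emph{The tree.} We build a binary tree of height $t$. Each node is a tuple $(F,G,m,\ell)$, where $\ell$ is a power of two and
\begin{equation}\label{eq:inv}
G(x)=F(x+a^*),\qquad\deg F\le m+\ell .
\end{equation}
The root is $(f,g,-1,2^t)$. A node with $\ell=1$ is a leaf. At any other node, put $m'=m+\ell/2$ and compute a basis of $K=K(F,m')$ from the linear condition $\sum_iv_i[\partial F/\partial x_i]_{>m'}=0$. The children of the node are
\[ (F,G,m',\ell/2)\qquad\text{and}\qquad(\partial_KF,\partial_KG,m,\ell/2). \]
Both satisfy \eqref{eq:inv}. For the second child, this is because derivatives commute with translations and $\deg\partial_KF\le m'$ by the choice of $K$. The tree is built from the root downwards in $t$ stages.

\emph{The cosets.} We now compute the coset $a^*+K(F,m)$ at every node, from the leaves upwards, in $t$ further stages. At a leaf we have $\deg F\le m+1$, so this coset is $\F^n$. At any other node, the children supply $a^*+K$ and $a^*+K(\partial_KF,m)$. Their intersection is $a^*+K_0$, and linear algebra gives a point $a_0$ of it and a basis of $K_0$. Solving \eqref{eq:merge} for $u\in K_0$ then gives $a^*+K(F,m)$, by Lemma~\ref{lem:halving}. At the root we obtain $a^*+K(f,-1)$, which is $\Sh(f,g)$ by Lemma~\ref{lem:taylor}.

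\emph{Size and depth.} At a given value of its parameters, each $F$ is a derivative of $f$ of order at most $t$ along known vectors. The same holds for $G$ and $g$. By Lemma~\ref{lem:polar} and $2^t<2(d+1)$, these polynomials and their first derivatives can be evaluated with $O(d^2)$ non-adaptive queries. One more interpolation extracts their parts of high degree.

Each internal node therefore needs two linear systems, each expressed by at most $n+1$ polynomials of total degree at most $d$ that we can evaluate. We solve each of them by evaluating at fresh random points, as in Lemma~\ref{lem:sample}. A stage has polynomial size and depth $O(\log^2(nd))$, and there are $2t=O(\log d)$ stages.

\emph{Errors.} The tree has at most $2d$ internal nodes. Provided that the earlier systems were solved correctly, each system is solved incorrectly with probability at most $(n+1)d/|\Omega|$. The total error is at most $4(n+1)d^2/|\Omega|\le1/10$.

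Finally, we drop the assumption that a shift exists. Run the same network, and report that there is no shift if a system is inconsistent or an intersection is empty. Otherwise take a point $a$ of the output and test $f(x+a)=g(x)$ at a fresh random point. If a shift exists and no sampling error occurred, the test succeeds. If no shift exists, it succeeds with probability at most $d/|\Omega|$, whatever $a$ is.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that negation equivalence of OBDDs lies between $\PL$ and $\NC^3$. In particular, it is in $\PT$, so its membership in $\mathbf{EP}$ gives no evidence that this class is larger than $\PT$. The same method provides canonical forms. Without a variable order, the problem remains solvable in randomised polynomial time for deterministic decomposable circuits, as a case of shift equivalence testing over finite fields. In large characteristic, shift equivalence testing has polylogarithmic arithmetic depth.

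Some questions remain open.
\begin{itemize}
\item The depth in Theorem~\ref{thm:obdd} comes from computing the skeleton level by level. Everything after that step is in $\NC^2$. Is the whole problem in $\NC^2$?
\item Is negation equivalence of free decision diagrams in randomised $\NC$? Theorem~\ref{thm:obdd} needs a common variable order along all paths of each diagram. Theorem~\ref{thm:parallel} needs Lemma~\ref{lem:taylor}, which fails in characteristic two by Example~\ref{ex:char2}.
\item Theorem~\ref{thm:parallel} counts field operations. Over $\Q$, we have not bounded the bit length of the intermediate numbers. Can a shift of two rational polynomials be found by randomised Boolean circuits of polynomial size and polylogarithmic depth?
\end{itemize}

\end{document}
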